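\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HD}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Id}{\mathbb I}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\BSA}{\widehat{\mathrm{BSA}}}
\newcommand{\BSDA}{\widehat{\mathrm{BSDA}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{\operatorname{id}}
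\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grr}{\underline{\mathrm{gr}}}
\newcommand{\Grr}{\underline{\mathrm{Gr}}}
\newcommand{\Psk}{P^{\mathrm{sk}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title{An unoriented skein relation via a short exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the unoriented skein exact triangle of Vela-Vick and Wong for the bordered--sutured Floer invariants of tangle complements, including its graded form. When the $4$-punctured sphere is parametrized by the edges of a tetrahedron, the three elementary tangles give ordinary modules of dimensions $4$, $8$, and $4$ over an algebra with no differential, and these modules form a short exact sequence. No polygon maps or homotopies need to be computed. We also identify one degenerate configuration that must be excluded from the original statement.
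\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OS04,Ras03} and its extension to links \cite{OS08} categorify the Alexander polynomial, whose oriented skein relation lifts to an exact triangle. The polynomial has no unoriented skein relation. Even so, Manolescu \cite{Man07} found an exact triangle over $\mathbb F_2$ that relates a link in $S^3$ to its two resolutions at a crossing. His triangle underlies the thinness of quasi-alternating links \cite{MO08} and the spanning tree model of Baldwin and Levine \cite{BL12}.

Several other proofs and variants are now known. Wong \cite{Won17} uses grid diagrams, Petkova and Wong \cite{PW18} use tangle Floer homology, and Zibrowius \cite{Zib20} uses a mapping cone of peculiar modules together with his gluing theorem for links. Nahm \cite{Nah25} and Eftekhary \cite{Eft25} obtain related triangles by counting holomorphic polygons.

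Vela-Vick and Wong \cite{VW21} extend the triangle to tangles in arbitrary $3$-manifolds, using Zarev's bordered--sutured Floer homology \cite{Zar11}. They work with type~$D$ modules over a five-strand algebra, construct three maps and three homotopies, and verify the hypotheses of a triangle detection lemma, once by polygon counts and once by direct computation. The goal of this paper is to prove their main theorem without that construction. All coefficients are in $\mathbb F_2$.

Let $Y$ be a compact, oriented $3$-manifold, and let the index $k$ run cyclically through $\infty,0,1$. Let $T_k\subset Y$ be tangles that agree outside an interior ball $B^3$, and that form a crossing and its two resolutions inside it. (The order is fixed in Section~\ref{ssec:modules}.) Give $Y_k=Y\setminus\nu(T_k)$ a bordered--sutured structure $\Y_k=(Y_k,\Gamma,\cZ_1\cup\cZ_2,\phi)$ such that
\begin{itemize}
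\item the sutures and the parametrized boundary miss $B^3$ and do not depend on $k$; and
\item $\partial Y_k\cap B^3$ lies in the positive region $R_+$.
\end{itemize}
Then $\BSDA(\Y_k)$ is a type~$DA$ bimodule over $\A(-\cZ_1)$ and $\A(\cZ_2)$. The $4$-punctured sphere $F=\partial B^3\setminus\nu(T_k)$ and the surface $R=R_+\setminus\operatorname{Int}B^3$ are independent of $k$, and they meet along four \emph{meridians}. We call the triple \emph{anchored} if every component of $R$ meets $\Gamma$.

\begin{maintheorem}\label{thm:main}
Suppose that none of the four meridians bounds a disk in $R$. Then there are type~$DA$ homomorphisms $F_k\colon\BSDA(\Y_k)\to\BSDA(\Y_{k+1})$ with
\begin{equation}\label{eq:triangle}
\BSDA(\Y_k)\simeq\Cone\bigl(F_{k+1}\colon\BSDA(\Y_{k+1})\to\BSDA(\Y_{k+2})\bigr)
\end{equation}
for every $k$. For anchored triples, the maps and equivalences respect the skein-reduced relative gradings of \cite{VW21}; see Theorem~\ref{thm:graded}.
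\end{maintheorem}

The hypothesis on disks does not appear in \cite{VW21}, but the statement is false without it (Example~\ref{ex:disk}). The argument in \cite[Section~3.3]{VW21} first moves the sutures into $B^3$ in the same way for all $k$, which presupposes that the triple is anchored. The graded statement there is formulated only for the resulting decomposition. Anchored triples satisfy our hypothesis automatically, and they include all triples of links and all triples with $\partial Y$ connected.

As in \cite{VW21}, we cut along $F$ and apply the pairing theorem. The parametrization of $F$ is invisible in $\Y_k$, so we are free to choose it, and we are also free to put the type~$A$ module inside the ball. With suitable choices the three local invariants are ordinary modules, and the skein relation is a short exact sequence
\[
0\longrightarrow M_1\longrightarrow M_\infty\longrightarrow M_0\longrightarrow0.
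\]
Lemma~\ref{lem:modules} and Proposition~\ref{prop:ses} contain the whole calculation. The graded statement follows because everything in this sequence lies in degree zero.

When $Y$ is closed, write $L_k=T_k$, let $\ell_k$ be its number of components, and let $m=\max_k\ell_k$. Let $V$ be a vector space of dimension $2$.

\begin{maincorollary}\label{cor:links}
The groups $\HFK(Y,L_k)\otimes V^{\otimes(m-\ell_k)}$, for $k=\infty,0,1$, form an exact triangle.
\end{maincorollary}

The model for our argument is the proof of the surgery triangle by Lipshitz, Ozsv\'ath, and Thurston \cite[Section~11.2]{LOT18}, which uses a short exact sequence of modules for solid tori. Nice diagrams are due to Sarkar and Wang \cite{SW10}, and the skein reduction of the gradings is due to Vela-Vick and Wong. The correspondence between cones and smoothings of curves is well known \cite{HKK17,Zib20}. In the language of gentle algebras, our modules are band modules \cite{BC21}, and our sequence is of the overlap type studied in \cite{CPS21}, with two overlaps. What we contribute is a parametrization in which the skein triangle itself takes this form. We do not compare our maps with those of \cite{Man07} or \cite{VW21}.

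\subsection*{Organization}
Section~\ref{sec:prelim} recalls two standard results and proves a lemma in homological algebra. Section~\ref{sec:package} constructs the short exact sequence and proves the ungraded theorem for anchored triples. Section~\ref{sec:unanchored}, which the rest of the paper does not use, deals with the other triples. Section~\ref{sec:gradings} supplies the gradings.

\section{Algebraic preliminaries}\label{sec:prelim}

We use the language of \cite{LOT18,LOT15,Zar11}. Consider a bordered--sutured diagram $\HD$ with surface $\Sigma$ and arc diagram $\cZ=(\bZ,\mathbf a,M)$. We call the components of $\partial\Sigma\setminus\bZ$ \emph{stops}. If $\HD$ has one $\beta$-circle and no $\alpha$-circles, then $\BSA(\HD)$ is a module over the one-strand algebra $\A(\cZ,1)$. This algebra has no differential. It has a basis consisting of one idempotent for each $\alpha$-arc together with the Reeb chords, and chords multiply by concatenation.

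We need two general results.

\smallskip\noindent
\textbf{Nice diagrams} (\cite[Chapter~7]{Zar11}; cf.\ \cite[Chapter~8]{LOT18}). Suppose that $\HD$ is as above, and that each region not touching a stop is a quadrilateral with exactly one side on $\bZ$. Then $\HD$ is admissible, and $m_2$ is the only nonzero operation on $\BSA(\HD)$. The coefficient of $w'$ in $m_2(w,\rho)$ counts \emph{half-strips}. These are embedded rectangles missing the stops whose oriented boundary runs from $w$ along an $\alpha$-arc, along the chord $\rho$, along an $\alpha$-arc to $w'$, and back along $\beta$.

\smallskip\noindent
\textbf{Pairing} (\cite[Theorem~8.5.1]{Zar11}, for gluing along part of the bordered boundary). Let the bordered boundaries of $\B$ and $\Y'$ be parametrized by $\cZ$ and $\cZ_1\cup\cZ_2\cup-\cZ$. Let $N$ be the bimodule of an admissible diagram for $\Y'$, of type~$D$ over $\A(-\cZ_1)\otimes\A(\cZ)$ and of type~$A$ over $\A(\cZ_2)$. Then
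\[
\BSDA(\Y'\cup\B)\simeq\BSA(\B)\boxtimes N,
\]
where the box tensor product is taken over $\A(\cZ)$.

\begin{lemma}\label{lem:alg}
Let $0\to M_1\xrightarrow{\iota}M_\infty\xrightarrow{\pi}M_0\to0$ be an exact sequence of ordinary right modules over $\A(\cZ,1)$, and let $X_k=M_k\boxtimes N$. Put $F_1=\iota\otimes\id$ and $F_\infty=\pi\otimes\id$. There is a homomorphism $F_0\colon X_0\to X_1$ such that $X_k\simeq\Cone(F_{k+1})$ for every $k$.
\end{lemma}

\begin{proof}
The space underlying $X_k$ is the tensor product of $M_k$ and $N$ over the idempotents of $\A(\cZ)$. Since $m_2$ is the only operation on $M_k$, the structure map is
\[
\delta(u\otimes n,\vec b\,)=\sum a'\otimes(ua\otimes n'),\qquad\text{where }\ \delta_N(n,\vec b\,)=\sum(a'\otimes a)\otimes n'.
\]
Thus $F_1$ and $F_\infty$ are type~$DA$ homomorphisms with no higher terms.

Choose a linear section of $\pi$ that respects idempotents. It splits $X_\infty$ as $X_1\oplus X_0$, where $X_1$ is a substructure with quotient $X_0$. So $\delta$ is triangular. The structure equation says that its off-diagonal entry $F_0\colon X_0\to X_1$ is a homomorphism, and $X_\infty=\Cone(F_0)$. The other two cones are now
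\[
\Cone(F_1)=\bigl(X_1\xrightarrow{\ \Id\ }X_1\xleftarrow{F_0}X_0\bigr),\qquad
\Cone(F_\infty)=\bigl(X_1\xleftarrow{F_0}X_0\xrightarrow{\ \Id\ }X_0\bigr).
\]
In each, regard $F_0$ as a map $E$ from the right-hand term to the left-hand term. The change of basis $\Id+E$ deletes the arrow labeled $F_0$. Since the cone of an identity map is contractible, what remains is $X_0$ in the first case and $X_1$ in the second.
\end{proof}

\section{The bordered--sutured Floer package of the pillowcase}\label{sec:package}

\subsection{The algebra associated to a tetrahedron}

Take the oriented plane with coordinates $(s,t)$, remove a small disk around each point of $\Z^2$, and divide by the group generated by the half-turns about these points. The quotient is a $4$-punctured sphere, which will be our model for $F$. Its boundary circles $c_{ij}$ are indexed by lattice points modulo $2$, and all subscripts $i,j,l$ below lie in $\Z/2$.

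The lines $t=j$, $s=i$, and $s+t=l$ descend to six arcs $h_j$, $v_i$, and $d_l$. They are the edges of a tetrahedron with truncated vertices, and they cut $F$ into four truncated right triangles. The circle $c_{ij}$ meets $h_j$, $d_{i+j}$, and $v_i$ once each, in this cyclic order for the boundary orientation. It therefore passes through two acute corners and one right-angled corner.

Place a stop in each right-angled corner, and let $Z_{ij}$ be the rest of $c_{ij}$. Each triangle contains exactly one stop, so the intervals $Z_{ij}$ and the six arcs form an arc diagram $\cZ$ parametrizing $F$. The algebra $\A(\cZ,1)$ is generated by its idempotents and the eight \emph{short chords} at the acute corners,
\[
h_j\xrightarrow{\ \sigma_{ij}\ }d_{i+j}\xrightarrow{\ \tau_{ij}\ }v_i.
\]
The only nonzero products of chords are the four $\sigma_{ij}\tau_{ij}$.

\subsection{The modules associated to three lines}\label{ssec:modules}

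Inside $B^3$, the two strands of $T_k$ are separated by a disk whose boundary is a curve $\beta_k\subset F$. Orient $F$ as the boundary of the exterior of $B^3$. The three curves meet pairwise in two points, and we identify $F$ with our model so that they are the images of the lines
\[
\beta_1\colon\ t=\tfrac12,\qquad\beta_\infty\colon\ t=s+\tfrac12,\qquad\beta_0\colon\ s=\tfrac12.
\]
This fixes the order of the indices: the triangles bounded by the curves have sides on $\beta_k,\beta_{k+1},\beta_{k+2}$ in clockwise order, as in \cite[Sections~4 and~5]{VW21}.

Let $\HD_k$ be the diagram with surface $F$, the six arcs as $\alpha$-arcs, and the single circle $\beta_k$. The manifold $\B_k$ that it represents is $F\times[0,1]$ with a $2$-handle attached along $\beta_k\times\{1\}$. This is $B^3\setminus\nu(T_k)$, bordered along $F$. The rest of its boundary consists of two annuli, which lie in $R_+$ except for a half-disk of $R_-$ at each of their four ends. Write $M_k=\BSA(\HD_k)$.

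\begin{figure}[!htbp]
\centering
\newcommand{\panel}[3]{%
\begin{scope}[xshift=#1cm]
#3
\draw[red,thick] (0,0)--(3,0)--(0,3)--cycle;
\fill[white] (0,0) circle (.5);
\fill[white] (3,0) circle (.5);
\fill[white] (0,3) circle (.5);
\draw[green!50!black,very thick] (.5,0) arc (0:90:.5);
\draw[thick,->] (2.5,0) arc (180:135:.5);
\draw[thick,->] (.354,2.646) arc (315:270:.5);
\node at (2.85,.15) {$\sigma$};
\node at (.15,2.85) {$\tau$};
\node[red,below] at (1.5,0) {$h$};
\node[red,left] at (0,1.5) {$v$};
\node[red,above right] at (1.5,1.5) {$d$};
\node at (1.5,-.9) {#2};
\end{scope}}
\begin{tikzpicture}
\panel{0}{$\HD_1$}{\fill[black!15] (0,1.5)--(1.5,1.5)--(0,3)--cycle;
\draw[blue,thick] (0,1.5)--(1.5,1.5);}
\panel{4.7}{$\HD_\infty$}{\fill[black!15] (0,1.5)--(.75,2.25)--(0,3)--cycle;
\fill[black!15] (1.5,0)--(2.25,.75)--(3,0)--cycle;
\draw[blue,thick] (0,1.5)--(.75,2.25) (1.5,0)--(2.25,.75);}
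\panel{9.4}{$\HD_0$}{\fill[black!15] (1.5,0)--(1.5,1.5)--(3,0)--cycle;
\draw[blue,thick] (1.5,0)--(1.5,1.5);}
\end{tikzpicture}
\caption{Each of the four triangles of $\HD_k$ looks like this. The curve $\beta_k$ is blue, the corner containing the stop is green, and the regions missing the stop are shaded.}
\label{fig:triangles}
\end{figure}

\begin{lemma}\label{lem:modules}
Each $M_k$ is an ordinary module. The generators and the nonzero actions of short chords are as follows, for all $i,j,l$:
\[
\begin{array}{llll}
M_1\colon & y_l\in d_l,\ \ z_i\in v_i; & & y_{i+j}\,\tau_{ij}=z_i,\\[3pt]
M_\infty\colon & x_j\in h_j,\ \ y_{ij}\in d_{i+j},\ \ z_i\in v_i;\quad & x_j\,\sigma_{ij}=y_{ij}, & y_{ij}\,\tau_{ij}=z_i,\\[3pt]
M_0\colon & x_j\in h_j,\ \ y_l\in d_l; & x_j\,\sigma_{ij}=y_{i+j}. &
\end{array}
\]
\end{lemma}

\begin{proof}
The curve $\beta_1$ passes through the midpoints of the arcs $d_l$ and $v_i$, and $\beta_0$ through those of $h_j$ and $d_l$. The curve $\beta_\infty$ passes through the midpoints of $h_j$ and $v_i$, and crosses each $d_l$ twice. We write $y_{ij}$ for its crossing with $d_{i+j}$ that is nearer to $c_{ij}$.

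In every triangle, $\beta_1$ cuts off the $\tau$-corner, $\beta_0$ cuts off the $\sigma$-corner, and $\beta_\infty$ cuts off both (Figure~\ref{fig:triangles}). Each piece cut off is a quadrilateral with one side on $\bZ$, and the rest of the triangle contains the stop. So the diagrams are nice. A half-strip for a short chord can only be the quadrilateral adjacent to that chord, and these quadrilaterals give the listed actions.
\end{proof}

\subsection{Proof of the main theorem for anchored triples, without gradings}\label{ssec:proof}

\begin{proposition}\label{prop:ses}
There is an exact sequence of modules $0\to M_1\xrightarrow{\iota}M_\infty\xrightarrow{\pi}M_0\to0$, given by
\[
\iota(y_l)=\sum_{i+j=l}y_{ij},\quad\iota(z_i)=z_i;\qquad\qquad
\pi(x_j)=x_j,\quad\pi(y_{ij})=y_{i+j},\quad\pi(z_i)=0.
\]
\end{proposition}

\begin{proof}
Both maps respect idempotents. The chord $\tau_{ij}$ sends one summand of $\iota(y_{i+j})$ to $z_i$ and kills the other, so $\iota$ is a module map. We have $\pi(x_j\sigma_{ij})=y_{i+j}=\pi(x_j)\sigma_{ij}$ and $\pi(y_{ij}\tau_{ij})=0=\pi(y_{ij})\tau_{ij}$, so $\pi$ is a module map. Finally, $\iota$ is injective, $\pi$ is surjective, $\pi\iota(y_l)=2y_l=0$, $\pi\iota(z_i)=0$, and the dimensions are $4$, $8$, and $4$.
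\end{proof}

Since a glued manifold does not depend on how the gluing surface is parametrized, the following covers the same triples as the general theorem of \cite[Section~3.3]{VW21}.

\begin{maintheorem}\label{thm:general}
Let $\Y'$ be any bordered--sutured manifold whose bordered boundary is parametrized by $\cZ_1\cup\cZ_2\cup-\cZ$, and let $\Y_k=\Y'\cup\B_k$. Then there are type~$DA$ homomorphisms $F_k$ satisfying \eqref{eq:triangle}.
\end{maintheorem}

\begin{proof}
By the pairing theorem, $M_k\boxtimes N$ is a model for $\BSDA(\Y_k)$. Apply Lemma~\ref{lem:alg} to the sequence of Proposition~\ref{prop:ses}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for anchored triples, without gradings]
Choose disjoint arcs in $R$ from the four meridians to $\Gamma$. Push a finger of $R_-$ along each arc until its tip has crossed the meridian. This isotopy of $\Gamma$ is the same for all $k$. Afterwards the part of $\Y_k$ inside $B^3$ is $\B_k$, and the part outside is a bordered--sutured manifold $\Y'$ independent of $k$. So Theorem~\ref{thm:general} applies.
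\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
Put one meridional suture just outside $B^3$ at each of the four strand ends, and two on each link component that misses $B^3$. This triple is anchored, and $\BSDA(\Y_k)$ is the sutured Floer complex. With two meridional sutures on each component, its homology would be $\HFK(Y,L_k)$ \cite[Proposition~9.2]{Juh06}. Here there are $m-\ell_k$ extra pairs, each of which contributes a factor of $V$, as usual. Take homology in \eqref{eq:triangle}.
\end{proof}

\section{The skein relation for unanchored triples}\label{sec:unanchored}

A component of $R$ that misses $\Gamma$ is bounded by one or three of the meridians. Otherwise, for some $k$, it would close up to a component of $\partial Y_k$ with no sutures. So an unanchored triple can occur only when some component of $\partial Y$ has no sutures and contains an odd number of endpoints of $T_k$.

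\begin{example}\label{ex:disk}
Let $Y$ be $S^3$ with three open balls removed, with boundary spheres $S_1,S_2,S_3$. From $\partial B^3$, run one strand to $S_1$, one to $S_2$, and two to $S_3$. Put a meridional suture on each strand except the first, and take $\cZ_1=\cZ_2=\varnothing$. The first meridian then bounds a disk in $R$.

For two values of $k$, the arcs of $T_k$ join $S_1$ and $S_2$ to $S_3$. Then $\Y_k$ is a ball with three parallel sutures, and $\SFH(\Y_k)=0$. For the third value, $\Y_k$ is the connected sum of a ball with one suture and the exterior of a knot $K\subset S^3$ with two meridional sutures. Then $\SFH(\Y_k)\cong\HFK(S^3,K)\otimes V\neq0$. (See \cite[Section~9]{Juh06} for both facts.) These three groups do not fit into an exact triangle.
\end{example}

When there is no such disk, a covering space reduces the problem to the anchored case.

\begin{proof}[Proof of Theorem~\ref{thm:main} for unanchored triples]
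Let $\widehat F$ be the union of $F$ and the components of $R$ that miss $\Gamma$. Every component of $\widehat F\setminus\beta_k$ meets $\partial\widehat F$, since every component of $\partial Y_k$ has sutures. Pushing fingers across $\partial\widehat F$ as before gives $\Y_k=\widehat\Y'\cup\widehat\B_k$, where $\widehat\B_k$ is $\widehat F\times[0,1]$ with a $2$-handle along $\beta_k$.

Parametrize $\widehat F$ by an arc diagram $\widehat\cZ$, whose arcs cut it into polygons with one stop each. Adding $\beta_k$ gives a provincially admissible diagram $\widehat\HD_k$ for $\widehat\B_k$. Box tensor product with a bounded bimodule preserves homotopy equivalences and cones \cite[Section~2.3]{LOT15}, so it is enough to prove the triangle for the modules $\BSA(\widehat\HD_k)$.

No meridian bounds a disk, so $\pi_1(F)$ injects into $\pi_1(\widehat F)$. Let $p\colon\widetilde F\to\widehat F$ be the corresponding cover, and lift $F$ homeomorphically to it. Let $F^+$ be a regular neighborhood of the union of the finitely many lifted polygons that meet $F$. Its frontier consists of arcs, so $\pi_1(F^+)=\pi_1(F)$, and $F^+$ is $F$ with collars attached.

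Take as stops of $F^+$ the lifted stops and the frontier arcs. The lifted $\alpha$-arcs in $F^+$ then define an arc diagram $\cZ^+$. Adding $\beta_k\subset F$ gives provincially admissible diagrams $\HD_k^+$. They represent the three elementary tangle complements in a ball, with a suture at every tangle end. This is an anchored triple, so the modules $\BSA(\HD_k^+)$ satisfy the triangle by Section~\ref{ssec:proof}.

Sending each idempotent or chord to the sum of its lifts in $F^+$ defines a unital algebra homomorphism $p^*\colon\A(\widehat\cZ,1)\to\A(\cZ^+,1)$. We claim that, for the pulled-back almost complex structure, $\BSA(\widehat\HD_k)$ is the restriction of $\BSA(\HD_k^+)$ along $p^*$.

The generators agree, because $\beta_k$ lifts homeomorphically. As there is only one $\beta$-circle, a holomorphic curve counted by any $m_n$ has degree one over $[0,1]\times\R$, so its source is a disk with boundary punctures. Its projection to $\widehat F$ therefore has a unique lift to $\widetilde F$ with $\beta$-boundary on $\beta_k\subset F$. The lift avoids the stops. Hence it has multiplicity zero in every polygon disjoint from $\beta_k$, and it lies in $F^+$. Conversely, curves in $F^+$ project to curves in $\widehat F$. This bijection preserves index and regularity, since $p$ is a local diffeomorphism, and it replaces each Reeb chord by one of its lifts. That proves the claim.

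Restriction of scalars preserves homotopy equivalences and cones, so the modules $\BSA(\widehat\HD_k)$ satisfy the triangle as well.
\end{proof}

\section{Gradings}\label{sec:gradings}

We return to the arc diagram $\cZ$ and the triples $\Y_k=\Y'\cup\B_k$ of Theorem~\ref{thm:general}.

\subsection{Background on gradings}

We recall the definitions from \cite[Chapter~6]{Zar11} and \cite[Section~3.3 and Chapter~10]{LOT18}, normalizing the groups as in the latter. The unrefined grading group consists of pairs $(n,c)$ with $c\in H_1(\bZ,\mathbf a)$, and $\lambda=(1,0)$ is central. A chord $\rho$ and a domain $D$ from $w$ to $w'$ have gradings
\[
\gr(\rho)=(-\tfrac12,[\rho]),\qquad\gr(D)=(-e(D)-n_w(D)-n_{w'}(D),\,\partial^\partial D),
\]
and $\gr$ is multiplicative under concatenation.

The refined group $G=\Grr(\cZ)$ is a subgroup. It is a central extension of $H_1(F)$ by $\langle\lambda\rangle\cong\Z$, with commutators determined by the intersection form. Since $F$ is planar, $G$ is abelian. Refinement data assign to each idempotent $I$ an unrefined grading $r(I)$ whose homological part connects a base idempotent to $I$. A chord or domain from $I$ to $I'$ then has refined grading $\grr=r(I)\cdot\gr\cdot r(I')^{-1}\in G$.

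Fix a generator of $M_k$, and let $P_k\subset G$ consist of the refined gradings of the periodic domains based there. The module $M_k$ is graded by $P_k\backslash G$, and the degree of a generator is the coset of $\grr(D)$ for any domain $D$ reaching it from the fixed one.

The bimodule $N$ is a sum of pieces $N(\spinc')$, indexed by the relative $\Spinc$-structures on $\Y'$. Each piece is graded by a set $S=S(\spinc')$ with commuting actions of $G$ and $G'=\Grr(\cZ_1\cup\cZ_2)$. Hence $M_k\boxtimes N(\spinc')$ is graded by $(P_k\backslash G)\times_GS=P_k\backslash S$.

The graded pairing theorem \cite{Zar11,LOT18} says that the $G'$-orbits of $P_k\backslash S$ are the grading sets of the summands $\BSDA(\Y_k,\spinc)$ with $\spinc$ restricting to $\spinc'$, and that the pairing equivalence respects them. These $\spinc$ form a single class modulo the Poincar\'e duals of the four meridians. We denote the sum of the corresponding summands by $\BSDA(\Y_k,\spinc')$.

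\subsection{The skein reduction}

\begin{lemma}\label{lem:reduction}
For suitable refinement data, there is a subgroup $\Psk$ with $G=\langle\lambda\rangle\times\Psk$ that contains the refined gradings of all chords and of all domains in the three diagrams $\HD_k$. It is the only complement of $\langle\lambda\rangle$ that contains $P_1$, $P_\infty$, and $P_0$.
\end{lemma}

\begin{proof}
Let $Q$ be the graph whose vertices are the six arcs and whose edges are the eight short chords. It is homotopy equivalent to $F$. Choose a spanning tree, and let $r(I)$ be the product of the elements $\gr(\rho)^{\pm1}$ along the path in the tree from a base vertex to $I$.

The five chords in the tree then have trivial refined grading. The gradings of the other three project to a basis of $H_1(Q)=H_1(F)$. So they generate a complement $\Psk$ of $\langle\lambda\rangle$, and it contains the grading of every chord.

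The shaded quadrilateral $D$ adjacent to a short chord $\rho$ has $e(D)=0$ and $n_w(D)=n_{w'}(D)=\frac14$. Thus $\gr(D)=\gr(\rho)$. These quadrilaterals correspond bijectively to the segments of $\beta_k$, and the region across each segment contains a stop. A domain is therefore determined by its $\beta$-boundary, and it is a concatenation of quadrilaterals and their inverses. Its refined grading lies in $\Psk$. In particular $P_k\subset\Psk$.

For uniqueness, note that $P_k$ projects onto the span of $[\beta_k]$ in $H_1(F)$. Up to sign, the three classes $[\beta_k]$ are the pairwise sums of three boundary classes, so they span a subgroup of finite index. A homomorphism $G\to\Z$ is therefore determined by its values on $\lambda$ and the $P_k$. Apply this to the projection onto $\langle\lambda\rangle$ along a complement.
\end{proof}

We call the gradings obtained by replacing each $P_k$ with $\Psk$ \emph{skein-reduced}. By the lemma, every generator of every $M_k$ has degree zero in $\Psk\backslash G\cong\Z$. The three bimodules $\BSDA(\Y_k,\spinc')$ are now graded by the same $G'$-set $\Psk\backslash S$. It is obtained from $P_k\backslash S$ by using the action of $\Psk$ to identify the grading sets of $\Spinc$-structures that differ by meridians.

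\subsection{The graded theorem}

\begin{maintheorem}\label{thm:graded}
For every $\spinc'$, the maps of Theorem~\ref{thm:general} restrict to maps
\[
\BSDA(\Y_1,\spinc')\xrightarrow{F_1}\BSDA(\Y_\infty,\spinc')\xrightarrow{F_\infty}\BSDA(\Y_0,\spinc')\xrightarrow{F_0}\BSDA(\Y_1,\spinc').
\]
The first two preserve the skein-reduced grading, and the third shifts it by $\lambda^{-1}$. The equivalences \eqref{eq:triangle} respect these relative gradings.
\end{maintheorem}

\begin{proof}
The skein-reduced degree of $u\otimes n\in M_k\boxtimes N(\spinc')$ is the class of the degree of $n$. The maps $F_1$ and $F_\infty$, and the splitting in Lemma~\ref{lem:alg}, are the identity on the factor $N$. So they preserve both $\spinc'$ and the degree. The map $F_0$ is a component of the structure map of $X_\infty$, so it has degree $\lambda^{-1}$. With the usual shift in a mapping cone, the changes of basis in Lemma~\ref{lem:alg} are homogeneous, and hence so are the equivalences.
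\end{proof}

These are the grading shifts of \cite[Section~7.4]{VW21}. To finish the proof of Theorem~\ref{thm:main}, we check that the grading sets are also the same.

\begin{proposition}
The skein-reduced grading above agrees with that of \cite[Section~7]{VW21}.
\end{proposition}

\begin{proof}
In \cite{VW21}, the surface $F$ has a different parametrization, with refined group $G^\circ$. The stabilizers $P_k^\circ$ of the three local type~$D$ modules are replaced by a subgroup $P^\circ=\langle A_1,A_2,A_3\rangle$. All we use about $P^\circ$ is that it is a complement of $\langle\lambda\rangle$ containing each $P_k^\circ$.

Let $\mathcal W$ be $F\times[0,1]$, with our parametrization at one end and theirs at the other. Then $\mathcal W\cup\B_k$ is their elementary tangle complement. The periodic domains of $\mathcal W$ form the group $H_2(F\times[0,1],F\times\{0,1\})$, which maps isomorphically onto $H_1$ of either end. So $G$ and $G^\circ$ each act freely and transitively on the grading set $S$ of $\mathcal W$. This gives an isomorphism $\theta\colon G\to G^\circ$ fixing $\lambda$, such that $P\backslash S\cong G^\circ/\theta(P)$ for every subgroup $P\subset G$.

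The graded pairing theorem gives $\theta(P_k)=P_k^\circ$, and the uniqueness in Lemma~\ref{lem:reduction} then gives $\theta(\Psk)=P^\circ$. Thus the two reduced gradings agree when $\Y'=\mathcal W$. For any other exterior, their grading is defined by tensoring this one with the bimodule of the exterior. By associativity of the box tensor product, that is our grading for the exterior with $\mathcal W$ attached.
\end{proof}

\end{document}
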